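\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tp}[1]{{}^{t}#1}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{Bifurcation values and range of the angular momentum of relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a space of dimension $2p$, a central configuration of the Newtonian $N$-body problem has one periodic relative equilibrium for each hermitian structure. Chenciner asked which frequencies their angular momenta can have, and at which of them quasi-periodic relative equilibria branch off. The frequencies are now known to fill a Horn polytope \cite{CJ,HZ}. We prove the following further results, in every dimension.

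1) If the central configuration is non degenerate, or merely isolated with a non trivial Conley index, its bifurcation values are exactly those allowed by the necessary condition of \cite{C1}. Without any hypothesis this is false, as a configuration of seven bodies shows.

2) When the masses vary, the polytopes of the central configurations of $N$ bodies cover all the spectra with at most $N-1$ non zero frequencies. This answers Question 3 of \cite{C1} for every $N$.

3) When the masses are fixed and balanced configurations are allowed, every non zero bivector of rank at most $2(N-1)$ is the angular momentum of a relative equilibrium.
\end{abstract}

\section{Relative equilibria and their angular momenta}\label{review}

Let $x=(\vec r_1,\dots,\vec r_N)$ be a collision-free configuration of $N$ positive masses in a euclidean space $E$, with center of mass at the origin. We set $n=N-1$, $r_{ij}=|\vec r_i-\vec r_j|$ and $U=\sum_{i<j}m_im_j/r_{ij}$. The centered configurations on a line form an $n$-dimensional euclidean space for the mass scalar product. Once an orthonormal basis of this space is chosen, $x$ becomes a linear map $\R^n\to E$, and $\vec r_i-\vec r_j=x\xi_{ij}$ for fixed non zero vectors $\xi_{ij}$ which span $\R^n$. The inertia tensor, the moment of inertia and the forces are
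$$S=x\,\tp x,\qquad I=\tr S,\qquad \nabla U(x)=-xA(x),\quad A(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\,\xi_{ij}\,\tp\xi_{ij}.$$
Up to the factor $-2$, $A$ is the Wintner--Conley matrix of \cite{AC}.

A relative equilibrium is a solution $e^{t\Omega}x$ with $\Omega$ antisymmetric. By \cite{AC}, $\Omega$ is invertible on the space visited by the motion. We may therefore suppose that $\dim E=2p$ and $\Omega=J\Lambda^{1/2}$, where $\Lambda=-\Omega^2$ and $J$ is a hermitian structure commuting with $\Lambda$. Newton's equations become
\begin{equation}\label{bal}
\nabla U(x)+\Lambda x=0,\qquad\text{that is}\qquad \Lambda x=xA(x).
\end{equation}
A configuration which satisfies \eqref{bal} is {\it balanced}. It is {\it central} if $\Lambda$ can be taken scalar. As $\Lambda S=xA\,\tp x$ is symmetric, $\Lambda$ commutes with $S$, and the angular momentum is
\begin{equation}\label{ang}
C=S\Omega+\Omega S=J\Lambda^{1/2}\Sigma,\qquad \Sigma=S+J^{-1}SJ.
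\end{equation}
Its {\it frequencies} are the $p$ eigenvalues of the $J$-hermitian operator $\Lambda^{1/2}\Sigma$. If $J$ is used to identify $E$ with $\C^p$, then $x$ is a complex $p\times n$ matrix and $\Sigma=xx^*$. Consequently {\it at most $N-1$ frequencies are non zero, and all $p$ of them are positive exactly when the motion spans $E$.}

\section{The frequency polytope and what it leaves open}

Let $W_p^+$ be the set of non-increasing lists of $p$ real numbers. Let $x_0$ be a central configuration whose inertia tensor $S_0$ has spectrum $\sigma\in W_{2p}^+$. The {\it frequency map} $\F$ of \cite{C1} sends a hermitian structure $J$ to the spectrum $\nu\in W_p^+$ of the $J$-hermitian operator $S_0+J^{-1}S_0J$. We allow both orientations of $J$; they are exchanged by a reflection commuting with $S_0$.

Let $P(\sigma)$ be the set of ordered spectra of the sums of two real symmetric $p\times p$ matrices with spectra $(\sigma_1,\sigma_3,\dots,\sigma_{2p-1})$ and $(\sigma_2,\sigma_4,\dots,\sigma_{2p})$.

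\begin{theorem}[\cite{CJ}, \cite{F}]\label{known}
{\rm (a)} $\im\F=P(\sigma)$.

{\rm (b)} The set $\{(\sigma,\nu)\in W_{2p}^+\times W_p^+,\ \nu\in P(\sigma)\}$ is a convex cone.
\end{theorem}

Part (a) was conjectured in \cite{C1} and proved there for $p=2$. Chenciner and Jim\'enez-P\'erez \cite{CJ} deduced the general case from \cite{FFLP}, and Heckman and Zhao \cite{HZ} explained the convexity of $\im\F$ by real moment maps. Part (b) comes from the solution of Horn's problem by Klyachko and Knutson--Tao; see \cite{F}, whose Theorem 3 covers real matrices.

A {\it basic} hermitian structure pairs off the vectors of an eigenbasis of $S_0$. It shows that, whenever $\sigma$ is split into $p$ pairs, the ordered list of the sums of these pairs belongs to $P(\sigma)$.

Theorem \ref{known} does not say at which points of $P(\sigma)$ a bifurcation occurs. Nor does it say which polytopes come from central configurations, or which angular momenta are reached by balanced ones. The first question is treated in sections \ref{bif} and \ref{seven}, the second in section \ref{union} and the third in section \ref{fixed}.

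We shall use several times the Poincar\'e--Miranda theorem: continuous functions $f_1,\dots,f_k$ on a box of $\R^k$ have a common zero if each $f_i$ is $\le0$ on one of the two faces where the $i$th coordinate is constant, and $\ge 0$ on the other.

\section{The bifurcation values}\label{bif}

We scale the central configuration $x_0$ so that $\Lambda=\Id$. As in \cite{C1}, $E$ is the space spanned by the motion, so that only values $\nu$ with $\nu_p>0$ are considered.

\begin{definition}
Such a $\nu$ is a {\rm bifurcation value} of $x_0$ if there is a continuous family $(x_s,\Omega_s)$, $0\le s<s_0$, of relative equilibria in $E$ of the same masses, starting from $(x_0,J)$ with $\F(J)=\nu$, such that $x_s$ is not central for $s>0$.
\end{definition}

Call $J$ {\it $r$-reducible} if $E$ is the orthogonal sum of $r$ non zero subspaces invariant under both $J$ and $S_0$. Let $\mathcal R_r$ be the image of these structures under $\F$. By Theorem \ref{known}, $\nu\in\mathcal R_r$ if and only if $\sigma$ and $\nu$ can be split into $r$ sublists with $\nu^l\in P(\sigma^l)$ for each $l$. Thus $\mathcal R_r$ is an explicit finite union of polytopes of dimension at most $p-r$. It is the union of the sets $\mathcal A_{k_1,\dots,k_r}$ of \cite{C1}, and $\mathcal R_2\supset\dots\supset\mathcal R_p$.

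Let $E_0=\im x_0$. The group $O(E_0)$ acts freely on the configurations which span $E_0$. The class of $x_0$ is a critical point of the function induced by $U+I/2$ on the quotient manifold.

\begin{definition}
The configuration $x_0$ is {\rm essential} if this critical point is isolated and its Conley index for the negative gradient flow is not trivial.
\end{definition}

Non degenerate critical points, isolated local minima, and isolated critical points at which the gradient has non zero local degree are all essential.

\begin{theorem}\label{thbif}
The bifurcation values of an essential central configuration are exactly the points of $\mathcal R_2$ with positive coordinates. If such a point lies in $\mathcal R_r$, $r\ge2$, it is the origin of a family for which the distinct frequencies of $\Omega_s$ are $\sqrt{1+ls}$, $l=1,\dots,r$.
\end{theorem}

These $r$ analytic functions of $s$ are linearly independent, so their values are rationally independent for all but countably many $s$.

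The necessity of the condition is due to Chenciner \cite{C1}. In \cite{C2} he studies the regular tetrahedron, and he constructs branches in general under three hypotheses: the non zero inertia eigenvalues are simple, $x_0$ is non degenerate on its isospectral manifold, and a condition (H) on $A$ holds. None of these is used here. Bifurcations of another kind, out of a line or a plane, are studied in \cite{AFP,AKT}. The reduction to a critical manifold used below is classical, see \cite{W}.

\begin{proof}
{\it Necessity.} For $s>0$, $\Lambda_s=-\Omega_s^2$ is not scalar. The orthogonal projector on its top eigenspace commutes with $S_s$ and $\Omega_s$. Along a suitable sequence $s\to0$ these projectors converge to a projector, other than $0$ and $\Id$, which commutes with $S_0$ and $J$. So $J$ is $2$-reducible.

\smallskip
{\it Sufficiency.} Let $\nu=\F(J)$ have positive coordinates, and let $E=E_1\oplus\dots\oplus E_r$ reduce $J$ and $S_0$. Let $L$ be the operator equal to $l\,\Id$ on $E_l$. As $\Sigma$ is invertible, $S_0$ vanishes on no $E_l$. Hence $E_0$ is the sum of the non zero spaces $E_0\cap E_l$. We look for configurations in $E_0$ which solve \eqref{bal} with $\Lambda=\Id+sL$, that is for critical points of
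$$U+\tfrac12 I+\tfrac s2\tr(LS).$$
Choose a slice $u\mapsto x(u)$, defined on a ball $B$, with $x(0)=x_0$. Then $(u,R)\mapsto Rx(u)$ identifies $B\times O(E_0)$ with a neighborhood of the orbit of $x_0$, and our function becomes
$$w(u)+s\,g(u,R),\qquad g(u,R)=\tfrac12\tr\bigl(LRS(u)R^{-1}\bigr).$$
Here $0$ is an isolated critical point of $w$, with non trivial Conley index $\mathfrak h$.

Let $G_L$ and $G_S$ be the centralizers of $L$ and $S_0$ in $O(E_0)$. The function $g(0,\cdot)$ is invariant under left multiplication by $G_L$ and right multiplication by $G_S$. The orbit $Z=G_LG_S$ of $\Id$ is a compact submanifold. In an orthonormal basis of $E_0$ where $L=\diag(l_i)$ and $S_0=\diag(\sigma_i)$, we have for antisymmetric $a$
$$g(0,e^a)=g(0,\Id)-\tfrac12\sum_{i<j}(l_i-l_j)(\sigma_i-\sigma_j)a_{ij}^2+O(|a|^3).$$
The kernel of this quadratic form is the sum of the Lie algebras of $G_L$ and $G_S$, which is $T_{\Id}Z$. So $Z$ is a normally non degenerate critical manifold of $g(0,\cdot)$.

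Fix a tubular neighborhood of $Z$ and shrink $B$. By the implicit function theorem, the restriction of $g(u,\cdot)$ to the fiber over $z\in Z$ has a critical point $R(u,z)$, smooth in $(u,z)$, with $R(0,z)=z$. Every critical point of
$$w_s(u,z)=w(u)+s\,g(u,R(u,z))$$
on $B\times Z$ gives a critical point of $w+sg$.

Let $B'\subset B$ be any small closed ball around $0$. For the negative gradient flow of $w_0$ in a product metric, $B'\times Z$ is an isolating neighborhood of $\{0\}\times Z$. The index is the smash product $\mathfrak h\wedge Z_+$, where $Z_+$ is $Z$ with a base point added. It admits $\mathfrak h$ as a retract, so it is not trivial. By the continuation theorem \cite{Co}, for small $s$ the gradient flow of $w_s$ has a non empty invariant set in $B'\times Z$, hence a critical point there.

Letting $B'$ shrink, we find $z\in Z$ such that $(0,zx_0)$ is in the closure of the semi-algebraic set
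$$\{(s,x),\ s>0,\ \nabla U(x)+(\Id+sL)x=0\}.$$
The curve selection lemma \cite{BCR} gives a continuous semi-algebraic arc $(s,y_s)$ in this set which tends to $(0,zx_0)$. Near its origin it can be parametrized by $s$. Write $z=kh$ with $k\in G_L$, $h\in G_S$, and extend $k,h$ by the identity on $E_0^\perp$. Then
$$x_s=z^{-1}y_s,\qquad \Omega_s=h^{-1}J(\Id+sL)^{1/2}h$$
is a family of relative equilibria starting from $(x_0,h^{-1}Jh)$. As $h$ commutes with $S_0$, we have $\F(h^{-1}Jh)=\nu$. Finally, for small $s>0$, $x_s$ spans $E_0$, on which $\Omega_s^2$ is not scalar. So $x_s$ is not central.
\end{proof}

\begin{corollary}
Theorem \ref{thbif} applies to the regular simplex of $N$ bodies, for all $N$ and all masses.
\end{corollary}

\begin{proof}
The $r_{ij}^2$ are coordinates on the quotient manifold. In these coordinates $I$ is linear and $U$ has a positive definite Hessian.
\end{proof}

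\noindent{\bf Remark.} Fix a hermitian structure $J_0$, and consider the map $R\mapsto S+J_0^{-1}SJ_0$, where $S=RS_0R^{-1}$, from $O(E)$ to the $J_0$-hermitian operators with the same trace. A traceless hermitian $H$ is orthogonal to the image of its derivative if and only if $[H,S]=0$. The critical points are therefore the $R$ for which $R^{-1}J_0R$ is $2$-reducible. So Theorem \ref{thbif} identifies the bifurcation values with the critical values, which were computed in \cite{C1} for $p=2$.

\section{A central configuration without bifurcation}\label{seven}

The next result shows that the hypothesis of Theorem \ref{thbif} cannot simply be dropped. A planar configuration in $\R^4$ has $\sigma=(\sigma_1,\sigma_2,0,0)$, and $(\sigma_1,\sigma_2)$ is a point of $\mathcal R_2$ with positive coordinates.

\begin{theorem}\label{thseven}
There is a planar central configuration of seven positive masses which has no bifurcation value in $\R^4$.
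\end{theorem}

Let $\gamma_i$ be the Newtonian acceleration of the $i$th body and $\Lambda_\epsilon=\diag(1,1+\epsilon)$. We shall build a solution, for $\epsilon=0$, of the planar equations
\begin{equation}\label{planar}
G_i:=\gamma_i+\Lambda_\epsilon\vec r_i=0,
\end{equation}
near which there is no solution for small $\epsilon\ne0$. We use nested clusters of small masses, in the manner of \cite{X,M}. The innermost cluster exists only if a certain ratio $\tau$ is above a threshold. The outer bodies are tuned so that $\tau$ has a strict maximum at $\epsilon=0$, equal to this threshold.

\subsection{Two primaries and a libration point}\label{s1}

Two masses $m_1=\mu$, $m_2=1-\mu$, at distance $1$ on the first axis, solve \eqref{planar}. For small $\epsilon$, the function
$$\varphi(q)=\frac{m_1}{|q-\vec r_1|}+\frac{m_2}{|q-\vec r_2|}+\frac12\langle\Lambda_\epsilon q,q\rangle$$
has a critical point $q$ which continues one of the equilateral points. Let $T$ be the Hessian of $\varphi$ at $q$, with eigenvalues $0<t_-<t_+$ and unit eigenvectors $e_-,e_+$. The point $z=t_-^{-1/3}e_-$ is a critical point of $1/|z|+\frac12\langle Tz,z\rangle$. Its Hessian $T'$ has eigenvalue $3t_-$ on $e_-$ and $t_+-t_-$ on $e_+$. We set
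$$\tau(\epsilon,\mu)=\frac{t_+-t_-}{3t_-},$$
and we fix $\mu_*$ with $\mu_*(1-\mu_*)=5/24$.

\begin{lemma}\label{tau}
At $(0,\mu_*)$ we have $\partial_\epsilon\tau=0$, $\partial_\epsilon^2\tau<0$ and $\partial_\mu\partial_\epsilon\tau\ne0$. The value $\tau_*=\tau(0,\mu_*)=(6+4\sqrt6)/15$ lies between $1$ and $1.06$.
\end{lemma}

\begin{proof}
Put $u=1/(m_1m_2)$ and $d_i=|q-\vec r_i|^2$. The square of the ordinate of $q$ is $h=\frac14\bigl(2d_1+2d_2-1-(d_1-d_2)^2\bigr)$. Up to a constant,
$$\varphi=\sum m_i(d_i^{-1/2}+d_i/2)+\epsilon h/2.$$
The critical point is therefore given by
$$d_1^{-3/2}=1+\frac{\epsilon(1-d_1+d_2)}{2m_1},\qquad d_2^{-3/2}=1+\frac{\epsilon(1+d_1-d_2)}{2m_2},$$
whence
$$\ln d_i=-\frac{\epsilon}{3m_i}+\Bigl(\frac u9-\frac1{36m_i^2}\Bigr)\epsilon^2+O(\epsilon^3).$$
As $\sum m_id_i^{-3/2}=1+\epsilon$, we have
$$T=3\sum m_id_i^{-5/2}(q-\vec r_i)\,\tp(q-\vec r_i)-\diag(\epsilon,0).$$
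Hence $\tr T=3+2\epsilon$, and $\kappa=\det T/(\tr T)^2$ equals
$$\frac{3}{4u}\cdot\frac{4h}3\cdot(d_1d_2)^{-5/2}\cdot\Bigl[1-\frac{\epsilon u}3\bigl(m_1d_2^{5/2}+m_2d_1^{5/2}\bigr)\Bigr]\cdot\Bigl(1+\frac{2\epsilon}3\Bigr)^{-2}.$$
At $\epsilon=0$ this gives $\partial_\epsilon\ln\kappa=5u/18-4/3$, which has a simple zero at $\mu_*$, where $u=24/5$. For this value of $u$, the logarithms of the last four factors are, modulo $\epsilon^3$,
$$-\tfrac{16}{15}\epsilon+\tfrac{56}{225}\epsilon^2,\qquad 4\epsilon-\tfrac{26}{15}\epsilon^2,\qquad -\tfrac85\epsilon+\tfrac{184}{75}\epsilon^2,\qquad -\tfrac43\epsilon+\tfrac49\epsilon^2.$$
So $\ln\kappa=\ln\frac5{32}+\frac{106}{75}\epsilon^2+O(\epsilon^3)$. It remains to observe that $\kappa=\rho/(1+\rho)^2$, where $\rho=t_+/t_-=1+3\tau>1$, so that $d\kappa/d\tau<0$. For $\kappa=5/32$ one finds $\rho=(11+4\sqrt6)/5$.
\end{proof}

\subsection{A triangle and a test particle}\label{s2}

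Let $1<\tau<1.06$. We place masses $(n_4,n_5,n_6)=(\frac{1-m}2,\frac{1-m}2,m)$ at points $w_a$ with $\sum n_aw_a=0$, and look for a critical point of $U+\frac12\sum n_a\langle T'w_a,w_a\rangle$.

Take an isosceles triangle with base along $e_+$. In the frame $(e_+,e_-)$ with origin at the middle of the base, and with the height as unit of length, the vertices are $(\pm b,0)$ and $(0,1)$. Put $\ell^2=1+b^2$. The triangle is critical when, in these units, $T'=\ell^{-3}\diag(\tau,1)$ and
$$\tau=m+(1-m)\frac{\ell^3}{8b^3}.$$
The first condition fixes the size. The second has a unique solution $b$. It satisfies $b^2<1/3$ and $\partial_\tau b<0$, and it tends to $0$ as $m\to1$.

{\it This critical point is non degenerate if $m\ge2/5$.} Indeed, the Hessian splits under the symmetry of the triangle. Among symmetric triangles, take the squares of the base and of the height as coordinates; then the quadratic term is linear and $U$ has a positive definite Hessian. For the antisymmetric variations, move the base vertices by $(0,\pm\eta)$ and the apex by $(\xi,0)$, and recenter. The Hessian is
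$$(1-m)\ell^{-3}\bigl[(\tau-1)(m\xi^2-\eta^2)+3m\ell^{-2}(b\xi+\eta)^2\bigr].$$
The determinant of the bracket is $m(\tau-1)\bigl(3(m-b^2)\ell^{-2}-(\tau-1)\bigr)$. It is positive because $3(m-b^2)\ell^{-2}>0.15$.

A test particle at $(0,y)$, $0<y<1$, subject to the triangle and to the field $T'$, feels the axial force
$$F(y;m,\tau)=\frac{y-m}{\ell^3}-(1-m)\psi(y)+\frac m{(1-y)^2},\qquad \psi(y)=\frac{y}{(y^2+b^2)^{3/2}}.$$
It is positive at $y=0$ and tends to $+\infty$ as $y\to1$. Let $\Phi(m,\tau)$ be its minimum on $[0,1)$.

\begin{lemma}\label{fold}
We have $\partial_\tau F<0$. There is $m_*\in(2/5,1)$ at which $\Phi(\cdot,\tau_*)$ has an isolated zero and changes sign. The minimum of $F(\cdot\,;m_*,\tau_*)$ is reached at a unique point $y_*\in(0,1)$, where $\partial_y^2F>0$.
\end{lemma}

\begin{proof}
The first assertion follows from $\partial_\tau b<0$ and
$$\partial_bF=3b\Bigl[(1-m)y\bigl((y^2+b^2)^{-5/2}-\ell^{-5}\bigr)+m(1-y)\ell^{-5}\Bigr]>0.$$
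Next,
$$\psi'=\frac{b^2-2y^2}{(y^2+b^2)^{5/2}},\qquad \psi''=\frac{3y(2y^2-3b^2)}{(y^2+b^2)^{7/2}}.$$
At a zero of $F'$ in $(0,1)$ we have $\psi'>0$, hence $\psi''<0$, hence $F''>0$. So $F$ has at most one critical point in $(0,1)$, and $\Phi$ is analytic near each of its zeros.

For $m=2/5$, as $F$ increases with $b$ and $b^2<1/3$,
$$F(\tfrac15)<-\tfrac15\bigl(\tfrac34\bigr)^{3/2}-\tfrac3{25}\bigl(\tfrac{75}{28}\bigr)^{3/2}+\tfrac58<-0.12-0.52+0.625<0.$$
On the other hand, $\psi'\le b^{-3}$ gives $F'\ge\ell^{-3}\bigl(1-8(\tau-m)\bigr)+2m$. This bound tends to $3-8(\tau-1)>0$ as $m\to1$. So $\Phi(m,\tau_*)$ is negative at $m=2/5$ and positive near $m=1$. By analyticity it has finitely many zeros in between, and it changes sign at one of them.
\end{proof}

At $(0,y_*)$ the Hessian of the potential of the test particle is diagonal, by symmetry, and its axial entry vanishes. Its trace is positive, because $\tr T'>0$ and the planar Laplacian of $1/r$ is positive. {\it Its transverse entry is therefore non zero.}

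\subsection{Proof of Theorem \ref{thseven}}

For $\delta>0$ take the masses
$$\mu,\quad 1-\mu,\quad \delta^3,\quad \delta^6n_4,\quad \delta^6n_5,\quad \delta^6n_6,\quad \delta^7.$$
Write $\vec r_3=q$ and $\vec r_a=q+\delta z+\delta^2w_a$ for $a=4,\dots,7$, with $\sum_4^6n_aw_a=0$. Put $\bar G=\sum_4^6n_aG_a$, and let $S_{12}$ be the off-diagonal entry of $S$. Consider the system
\begin{equation}\label{syst}
\begin{gathered}
\sum m_i\vec r_i=0,\qquad S_{12}=0,\qquad\langle G_1-G_2,\vec r_1-\vec r_2\rangle=0,\\
G_3=0,\qquad \delta^{-1}(\bar G-G_3)=0,\qquad\delta^{-2}(G_a-\bar G)=0\quad(a=4,\dots,7).
\end{gathered}
\end{equation}
We have $\sum m_iG_i=\Lambda_\epsilon\sum m_i\vec r_i$ and $\sum m_i\vec r_i\wedge G_i=\epsilon S_{12}$. Hence \eqref{syst} implies \eqref{planar}, and the converse holds when $\epsilon\ne0$.

The system \eqref{syst} extends analytically to $\delta=0$, where it is triangular. Its first line determines the primaries, non degenerately. The second line consists successively of $\nabla\varphi(q)=0$, of $Tz=z/|z|^3$, and of the equations of the triangle and of the test particle in the field $T'$.

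Let $y$ be the ordinate of $w_7$ in the frame of \ref{s2}, which depends analytically on $(\epsilon,\mu,m)$. Near $(y,\epsilon,\mu,m,\delta)=(y_*,0,\mu_*,m_*,0)$, the non degeneracies proved above allow us to solve all the equations but the last axial one for all the unknowns but $y$. After multiplication by a positive factor, the remaining equation is
$$\Psi(y,\epsilon;\mu,m,\delta)=0,\qquad\text{with}\qquad\Psi(y,\epsilon;\mu,m,0)=F\bigl(y;m,\tau(\epsilon,\mu)\bigr).$$
By Lemmas \ref{tau} and \ref{fold}, at the base point
$$\Psi=\Psi_y=\Psi_\epsilon=\Psi_{y\epsilon}=0,\qquad\Psi_{yy}>0,\qquad \Psi_{\epsilon\epsilon}=\partial_\tau F\,\partial_\epsilon^2\tau>0.$$
For nearby $(\mu,m,\delta)$, the function $\Psi$ of $(y,\epsilon)$ thus has a non degenerate minimum $(y_0,\epsilon_0)$, which depends continuously on the parameters. Call its value $\Psi_0$.

When $\delta=0$, $\epsilon_0$ is the critical point of $\tau(\cdot,\mu)$. It depends only on $\mu$ and changes sign at $\mu_*$. Moreover $\Psi_0=\Phi(m,\tau(\epsilon_0,\mu))$. Choose $m_-<m_*<m_+$ close to $m_*$, and then $\mu_-<\mu_*<\mu_+$ close enough to $\mu_*$. On the rectangle $[\mu_-,\mu_+]\times[m_-,m_+]$, $\epsilon_0$ has opposite signs on the sides $\mu=\mu_\pm$, and $\Psi_0$ has opposite signs on the sides $m=m_\pm$. These signs persist for small $\delta>0$.

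The Poincar\'e--Miranda theorem now gives $(\mu,m)$ with $\epsilon_0=\Psi_0=0$. For these masses, $(y_0,0)$ is an isolated zero of $\Psi$. We obtain a central configuration $x_0$ such that {\it \eqref{planar} has no solution near $x_0$ for small $\epsilon\ne0$.} Its inertia tensor is diagonal, with distinct eigenvalues if $\delta$ is small.

\smallskip
We must still exclude branches which leave the plane. For a centered configuration $\zeta=(\zeta_1,\dots,\zeta_7)$ on a line,
$$\langle A(x_0)\zeta,\zeta\rangle=\sum_{i<j}m_im_jr_{ij}^{-3}(\zeta_i-\zeta_j)^2.$$
On the subspace $\zeta_1=\zeta_2=\zeta_3$, which has codimension $2$, this is at least
$$\sum_{a\ge4}m_a(\zeta_a-\zeta_1)^2\sum_{i\le3}m_ir_{ia}^{-3}.$$
The inner sums tend to $1+t_-$ as $\delta\to0$, while $|\zeta|^2\le\sum m_a(\zeta_a-\zeta_1)^2$. Hence, for small $\delta$, $A(x_0)$ has at most two eigenvalues $\le1$.

Suppose that a family $(x_s,\Omega_s)$ bifurcates from $x_0$. By \eqref{bal}, the image of $\tp x_s$ is spanned by eigenvectors of $A(x_s)$ with eigenvalues close to $1$. So $x_s$ is planar for small $s$. Its principal axes tend to those of $x_0$, and they diagonalize the restriction of $\Lambda_s$ to its plane. This restriction is not scalar for $s>0$. After an isometry and a rescaling, $x_s$ is then a solution of \eqref{planar} close to $x_0$, with small $\epsilon\ne0$. This is a contradiction. \qed

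\section{The union of the frequency polytopes}\label{union}

Question 3 of \cite{C1} asks for the union of the sets $\im\F$ over all central configurations with $I=1$, the number of bodies being either fixed or free.

\begin{theorem}\label{thunion}
Let $N\ge2$ and $p\ge1$. The union of the sets $\im\F$, over all central configurations of $N$ positive masses in $\R^{2p}$ with $I=1$, is the set of $\nu\in W_p^+$ such that
$$\nu_p\ge0,\qquad \nu_1+\dots+\nu_p=1,\qquad\text{and at most $N-1$ of the $\nu_i$ are non zero.}$$
In particular, it is the whole ordered simplex if and only if $N\ge p+1$.
\end{theorem}

The conditions are necessary by section \ref{review}, since $\sum\nu_i=I$. For the converse, zero frequencies are produced by complex lines which the motion does not visit. So we may assume that $\nu_p>0$ and $N\ge p+1$. We distinguish two cases.

\subsection{The case $N\ge2p$: orthogonal polygons}

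Write $N=N_1+\dots+N_p$ with $N_j\ge2$. In the $j$th coordinate line of $\C^p$, place a regular $N_j$-gon centered at $0$, of radius $a_j$, made of equal masses of sum $\nu_j/a_j^2$. Then $\Sigma=\diag(\nu_1,\dots,\nu_p)$. The acceleration of a vertex $\vec r$ of the $j$th polygon is $-\lambda_j\vec r$, with
$$\lambda_j=\frac{c_j\nu_j}{a_j^5}+\sum_{l\ne j}\frac{\nu_l}{a_l^2(a_j^2+a_l^2)^{3/2}},$$
where $c_j>0$ depends only on $N_j$. Take $\alpha$ small and then $\beta$ large. On the box $[\alpha,\beta]^p$ we have $\lambda_j>1$ when $a_j=\alpha$, and $\lambda_j<1$ when $a_j=\beta$. By the Poincar\'e--Miranda theorem, all the $\lambda_j$ equal $1$ at some point. There the configuration is central.

\subsection{The case $p+1\le N<2p$: the regular simplex}

When $N=p+1$ and $\nu_p>0$, the configuration has to be a simplex, hence a regular one, and only the masses and $J$ are at our disposal. They turn out to be enough.

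\begin{proposition}\label{simplex}
Let $2\le p\le n<2p$ and $\nu_1\ge\dots\ge\nu_p>0$, and put $\nu_j=0$ for $j>p$. Set
\begin{equation}\label{masses}
m_i=\tfrac12\bigl(\nu_{\lfloor i/2\rfloor+1}+\nu_{\lceil(n+i)/2\rceil}\bigr),\qquad i=1,\dots,n-1.
\end{equation}
There are $m_0\ge m_1$ and $0<m_n\le m_{n-1}$ such that $\nu$ belongs to the frequency polytope of the regular simplex of edge $\sqrt2$ in $\R^{2p}$ with masses $m_0,\dots,m_n$.
\end{proposition}

The masses \eqref{masses} are non-increasing, and they are positive because $\lceil n/2\rceil\le p$. Inertia spectra will be written as lists of length $n$, to be completed by $2p-n$ zeros. We first produce many spectra whose polytope contains $\nu$.

\begin{lemma}\label{cube}
There is a continuous map $(\theta_2,\dots,\theta_{n-1})\mapsto\tilde\sigma(\theta)$ from $[0,1]^{n-2}$ to $W_n^+$ such that $\nu\in P(\tilde\sigma(\theta))$ and
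$$m_1\le\tilde\sigma_1\le\nu_1,\qquad \tilde\sigma_i=\theta_im_{i-1}+(1-\theta_i)m_i\ \ (1<i<n),\qquad 0\le\tilde\sigma_n\le m_{n-1}.$$
Moreover, $\tilde\sigma_n>0$ if all the $\theta_i$ are less than $1$.
\end{lemma}

\begin{proof}
We write $c^{[k]}$ for $k$ entries equal to $c$. We have $\nu=\sum_{j=1}^pa_j\varpi_j$, with $a_j=\nu_j-\nu_{j+1}\ge0$ and $\varpi_j=(1^{[j]},0^{[p-j]})$. For $j=1,\dots,p$, define a non-increasing list by
$$\sigma^j=\begin{cases}
\bigl(1-\frac{\theta_{2j}}2,\ (\frac12)^{[2j-2]},\ \frac{\theta_{2j}}2,\ 0^{[n-2j]}\bigr)&\text{if }2j<n,\\[3pt]
\bigl((\frac12)^{[n]}\bigr)&\text{if }2j=n,\\[3pt]
\bigl(1^{[2j-n]},\ \frac{1+\theta_{2j-n+1}}2,\ (\frac12)^{[2n-2j-2]},\ \frac{1-\theta_{2j-n+1}}2\bigr)&\text{if }n<2j<2n,\\[3pt]
\bigl(1^{[n]}\bigr)&\text{if }j=n.
\end{cases}$$
Once completed by $2p-n$ zeros, $\sigma^j$ splits into $j$ pairs of sum $1$ and $p-j$ pairs of zeros. (In the last two cases each of the first $2j-n$ entries is paired with a zero.) Hence $\varpi_j\in P(\sigma^j)$. By Theorem \ref{known}(b), $\nu\in P(\tilde\sigma)$ for $\tilde\sigma=\sum a_j\sigma^j$.

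For $1\le i\le n-1$, let $m_i^j$ be $1$ if $i\le2j-n$, $0$ if $i\ge2j$, and $\frac12$ otherwise. Then \eqref{masses} reads $m_i=\sum_ja_jm_i^j$. In each of the four cases,
$$m_1^j\le\sigma_1^j\le1,\qquad\sigma_i^j=\theta_im_{i-1}^j+(1-\theta_i)m_i^j\ \ (1<i<n),\qquad0\le\sigma^j_n\le m_{n-1}^j.$$
Summing with the weights $a_j$ gives the stated relations. Finally $a_p>0$ and $2p>n$, so the term $a_p\sigma_n^p$ is positive when all the $\theta_i$ are less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simplex}]
Put the masses $\mathbf m=(m_0,\dots,m_n)$ at the vectors of the standard basis of $\R^{n+1}$. The inertia tensor about the center of mass is $\diag(\mathbf m)-\mathbf m\,\tp{\mathbf m}/\sum m_i$. Its characteristic polynomial is $t/\sum m_i$ times
$$\sum_{i=0}^nm_i\prod_{l\ne i}(t-m_l).$$
The inertia spectrum $\sigma_1\ge\dots\ge\sigma_n$ of the simplex is the list of roots of this last polynomial. It depends continuously on $(m_0,m_n)$ in a rectangle
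$$m_1\le m_0\le K,\qquad0\le m_n\le m_{n-1}.$$
The roots interlace the masses: $m_{i-1}\ge\sigma_i\ge m_i$, with strict inequalities if $m_{i-1}>m_i>0$. Also $\sigma_n=0$ if $m_n=0$.

For $1<i<n$, set $\theta_i=(\sigma_i-m_i)/(m_{i-1}-m_i)$ if $m_{i-1}>m_i$, and $\theta_i=0$ otherwise. These are continuous functions on the rectangle, with values in $[0,1)$, and $\sigma_i=\tilde\sigma_i(\theta)$. It remains to find a common zero of
$$f=\sigma_1-\tilde\sigma_1(\theta)\qquad\text{and}\qquad g=\sigma_n-\tilde\sigma_n(\theta).$$
By Lemma \ref{cube}, $g<0$ on the side $m_n=0$, $g\ge0$ on the side $m_n=m_{n-1}$, and $f\le0$ on the side $m_0=m_1$. On the side $m_0=K$ we have $m_1<\sigma_1<K$ and
$$\frac K{K-\sigma_1}=\sum_{i\ge1}\frac{m_i}{\sigma_1-m_i}\ge\frac{m_1}{\sigma_1-m_1},\qquad\text{whence}\qquad\sigma_1\ge\frac{2Km_1}{K+m_1}.$$
Now $2m_1=\nu_1+\nu_{\lfloor n/2\rfloor+1}>\nu_1$, because $n<2p$. So $f>0$ on this side if $K$ is large.

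The Poincar\'e--Miranda theorem provides a common zero, necessarily with $m_n>0$. At this point $\sigma=\tilde\sigma(\theta)$, and so $\nu\in P(\sigma)=\im\F$.
\end{proof}

The regular simplex is central for all masses, so Theorem \ref{thunion} is proved.

\section{The angular momenta of $N$ given masses}\label{fixed}

In Theorem \ref{thunion} the masses must be allowed to vary. For instance, the central configurations of three bodies reach $\nu_1=\nu_2$ in $\R^4$ only if the masses are equal (\cite{AD1}, Theorem 1). We now show that no such restriction survives when balanced configurations are admitted.

Fix the masses, and let $\nu_1\ge\dots\ge\nu_p>0$ with $p\le n$. Let $\mathcal O_\nu$ be the flag manifold of hermitian $n\times n$ matrices with spectrum $(\nu,0,\dots,0)$. Let $\mathcal O_\nu^\circ$ be the dense open subset of the matrices whose kernel contains none of the $\xi_{ij}$.

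\begin{theorem}\label{thfixed}
There is a real analytic function $v$ on $\mathcal O^\circ_\nu$, with compact sets $\{v\ge c\}$, whose critical points are in bijection with the isometry classes of relative equilibria whose angular momentum has the non zero frequencies $\nu_1,\dots,\nu_p$. The number of these classes is at least
$$1+\#\{(i,j),\ \nu_i>\nu_j\}.$$
\end{theorem}

\begin{corollary}
For any $N$ positive masses, a bivector is the angular momentum of a relative equilibrium if and only if it is non zero and of rank at most $2(N-1)$.
\end{corollary}

For $p=1$, Theorem \ref{thfixed} is Smale's description of the planar relative equilibria \cite{S}. For three bodies in $\R^4$, existence is due to Albouy and Dullin \cite{AD1,AD2}, who minimize the energy. The existence results of \cite{Mo} and \cite{AP} prescribe the inertia spectrum or the angular velocity rather than the angular momentum.

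Put $D=\diag(\nu_1,\dots,\nu_p)$. On the collision-free complex $p\times n$ matrices $x$ of rank $p$, consider the following variant of Smale's amended potential:
$$V(x)=\tfrac12\tr\bigl(D^2\Sigma^{-1}\bigr)-U(x),\qquad\Sigma=xx^*.$$

\begin{lemma}\label{amended}
The relative equilibria in $\C^p$ with $J=i$ and $C=iD$ are the pairs $(x,\,iD\Sigma^{-1})$, where $x$ is a critical point of $V$.
\end{lemma}

\begin{proof}
We have $\nabla V=xA-\Sigma^{-1}D^2\Sigma^{-1}x$. For such a relative equilibrium, \eqref{ang} gives $\Lambda^{1/2}\Sigma=D$, where the two factors commute. Then \eqref{bal} says that $\nabla V=0$.

Conversely, if $\nabla V=0$, multiplication on the right by $x^*$ shows that $\Sigma^{-1}D^2=xAx^*$ is hermitian. So $D$ and $\Sigma$ commute, and $D\Sigma^{-1}$ is hermitian and positive. Its square $\Lambda$ satisfies \eqref{bal}, and \eqref{ang} gives $C=iD$.
\end{proof}

The function $V$ tends to $-\infty$ at collisions and to $+\infty$ when the rank drops, so it has no global extremum. We shall minimize it in some variables and maximize it in the others. The polar decomposition writes $x$ uniquely as $Y^{-1/2}R$, with $Y=\Sigma^{-1}$ and $RR^*=\Id$. Absence of collision means that the vectors $\eta_{ij}=R\xi_{ij}$ are non zero. These vectors span $\C^p$, and
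$$V(Y,R)=\tfrac12\tr(D^2Y)-\sum_{i<j}m_im_jf_{\eta_{ij}}(Y),\qquad f_\eta(Y)=(\eta^*Y^{-1}\eta)^{-1/2}.$$

\begin{lemma}\label{convex}
For each such $R$, the function $V(\cdot,R)$ has a unique critical point in the cone of positive definite hermitian matrices. It is a non degenerate global minimum.
\end{lemma}

\begin{proof}
Let $H$ be hermitian, and put $\zeta=Y^{-1/2}\eta$ and $H'=Y^{-1/2}HY^{-1/2}$. By the Cauchy--Schwarz inequality,
$$\frac{d^2}{dt^2}\Big|_{t=0}f_\eta(Y+tH)=\frac{\frac34(\zeta^*H'\zeta)^2-|\zeta|^2|H'\zeta|^2}{|\zeta|^5}\le-\frac{|H'\zeta|^2}{4|\zeta|^3}.$$
As the $\eta_{ij}$ span $\C^p$, the Hessian of $V(\cdot,R)$ is positive definite on the whole cone. It remains to show that the infimum is reached.

The formula
$$f_\eta(Y)=\inf\{(\chi^*Y\chi)^{1/2},\ \chi^*\eta=1\}$$
extends $f_\eta$ to the closed cone $Y\ge0$. The extension is non-decreasing, upper semicontinuous, and at most $\|Y\|^{1/2}/|\eta|$. So $V(\cdot,R)$ is lower semicontinuous and tends to $+\infty$ with $\|Y\|$. It has a minimum $Y_0$ on the closed cone.

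If $Y_0$ were singular, some $\eta=\eta_{ij}$ would not be orthogonal to its kernel. We would have $f_\eta(Y_0)=0$ and $f_\eta(Y_0+t\,\Id)\ge\sqrt t/|\eta|$. Then
$$V(Y_0+t\,\Id,R)\le V(Y_0,R)+\tfrac t2\tr D^2-m_im_j\sqrt t/|\eta|,$$
which is less than $V(Y_0,R)$ for small $t>0$. So $Y_0$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfixed}]
Set $v(R)=\min_YV(Y,R)$. By Lemma \ref{convex} and the implicit function theorem, $v$ is analytic, and its critical points are in bijection with those of $V$. It is invariant under the group $G_D$ of unitary $p\times p$ matrices commuting with $D$. The map $R\mapsto R^*DR$ identifies the quotient by $G_D$ with $\mathcal O_\nu^\circ$. Since
$$v(R)\le V(\Id,R)=\tfrac12\tr D^2-\sum_{i<j}\frac{m_im_j}{|R\xi_{ij}|},$$
$v$ tends to $-\infty$ at the boundary of $\mathcal O_\nu^\circ$ in the compact manifold $\mathcal O_\nu$. Hence the sets $\{v\ge c\}$ are compact, and $v$ has a maximum.

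Every relative equilibrium with non zero frequencies $\nu$ is, in its space of motion, isometric to one of those of Lemma \ref{amended}. An isometry between two of the latter conjugates their angular velocities and their angular momenta. It therefore commutes with $i$ and with $D$, that is it belongs to $G_D$. This gives the bijection.

Finally, the matrices of $\mathcal O_\nu^\circ$ with a given kernel form a compact symplectic submanifold of the coadjoint orbit $\mathcal O_\nu$. Its dimension is $2k$, where $k=\#\{(i,j),\ \nu_i>\nu_j\}$. So the $k$th power of the symplectic class does not vanish on $\mathcal O^\circ_\nu$. By the Lusternik--Schnirelman theorem, the function $-v$, which is proper and bounded below, has at least $k+1$ critical points.
\end{proof}

The corollary follows, because two bivectors with the same frequencies are conjugate under an isometry.

\smallskip
\noindent{\bf Remark.} The lower bound is exact when $p=N-1$ and all the $\nu_i$ are equal. Then $\mathcal O_\nu$ is a point, and the relative equilibrium is unique up to isometry.

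\end{document}
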